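\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\scG}{\mathcal{G}}
\newcommand{\scK}{\mathcal{K}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Abelian coverings]{Abelian coverings of arrangement complements
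with combinatorially determined cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshinaga showed that the intersection poset of a hyperplane arrangement
determines the mod $2$ Betti numbers of the double coverings of its
complement. We find the exact range of this phenomenon. Let $G$ be a
non-trivial finite abelian group, $p$ a prime and $K$ a subfield of $\C$.
The mod $p$ Betti numbers of $G$-coverings are combinatorially determined
among arrangements defined over $K$ if and only if $G$ has order $p$ and
$[K(\zeta_p):K]=p-1$. In that case they are computed by the Aomoto complex.

For arbitrary complex arrangements and any non-zero finitely generated
coefficient group $R$, the cohomology of $G$-coverings is combinatorially
determined if and only if $G$ has order $2$ and $2R=0$.
The counterexamples come from a Borsuk--Ulam argument.
\end{abstract}

\maketitle

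\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\A$ be an arrangement of affine hyperplanes in a complex vector space,
with complement $M(\A)$ and intersection poset $L(\A)$. The poset
determines the cohomology ring of $M(\A)$ \cite{os}, but not its
fundamental group \cite{ryb}. The cohomology of finite abelian coverings,
among which is the Milnor fiber, lies between these two invariants.

Such a covering $M(\A)^w$ is specified by attaching an element $w(H)$ of a
finite abelian group $G$ to each hyperplane $H$. Yoshinaga
\cite[\S 3.4]{yos} posed the problem of describing $H^k(M(\A)^w,R)$, for an
abelian group $R$, in terms of $L(\A)$ and $w$. He solved it for
$G=R=\Z_2$ by the formula
\begin{equation}
\label{eq:yos}
\dim H^k(M(\A)^w,\F_2)=b_k(M(\A))+\beta_k(\A,w),
\end{equation}
where $\beta_k$ is the $k$-th Betti number of the mod $2$ Aomoto complex.
The following results are the closest to ours.
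\begin{itemize}
\item
Extensions of \eqref{eq:yos} to other spaces \cite{suc}, and descriptions
of the integral homology of double coverings by local systems
\cite{isy, ll}.
\item
Upper bounds for Betti numbers of cyclic coverings, and torsion-freeness
under non-resonance conditions \cite{lx, xie}.
\item
Non-trivial mod $p$ Massey products for monomial arrangements \cite{mat},
and vanishing theorems for Massey products obtained from Galois actions by
Cirici and Horel \cite{ch}.
\item
The identification, by Liu, Maxim and Wang \cite{lmw}, of the differentials
in the spectral sequence of Papadima and Suciu \cite{ps} with Massey
products. They bound the mod $p$ Betti numbers of cyclic coverings of
$p$-power degree, and show that these numbers are combinatorial when the
products vanish. They point to \cite{ch} as a source of vanishing, and raise
the question of combinatorial invariance in general.
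\end{itemize}

In this paper we decide, for every $G$ and every $p$, whether Yoshinaga's
theorem has an analogue. The answer depends on the field over which the
hyperplanes are defined.

\begin{theorem}
\label{thm:main1}
(See Theorem \ref{thm:formula} and \S\ref{sec:classification}.)
Let $K\subset\C$ be a field, $p$ a prime and $G$ a non-trivial finite
abelian group. The following are equivalent.
\begin{itemize}
\item[(a)] Among arrangements defined over $K$, the mod $p$ Betti numbers
of connected $G$-coverings are determined by $L(\A)$ and $w$.
\item[(b)] $G\simeq\Z_p$ and $[K(\zeta_p):K]=p-1$.
\end{itemize}
If they hold, then
\begin{equation}
\label{eq:formula}
\dim H^k(M(\A)^w,\F_p)=b_k(M(\A))+(p-1)\,\beta_k(\A,w).
\end{equation}
\end{theorem}

For $p=2$ the condition on $K$ is empty and \eqref{eq:formula} is
\eqref{eq:yos}. For $K=\Q$ the condition holds for every $p$, and for
$K=\R$ it holds exactly for $p=2,3$. The implication
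(b)$\Rightarrow$(a) combines the ideas of \cite{ch} and \cite{lmw}, and we
claim no novelty for its method. The main contribution of the paper is the
converse, which requires counterexamples over every field and for every
remaining group.

The same construction answers Yoshinaga's problem for all finitely
generated coefficient groups.

\begin{theorem}
\label{thm:main2}
(See \S\ref{sec:classification}.)
Let $G$ be a non-trivial finite abelian group and $R$ a non-zero finitely
generated abelian group. The groups $H^k(M(\A)^w,R)$ of connected
$G$-coverings of complex arrangement complements are determined by $L(\A)$
and $w$ if and only if $G\simeq\Z_2$ and $2R=0$.
\end{theorem}

Yoshinaga also asked about the rational Betti numbers and the mod $2$ cup
products of double coverings. We show that neither the rational Betti
numbers nor the mod $2$ cohomology, as a module over the Orlik--Solomon
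algebra, is combinatorial, even over $\Q$ (Corollary \ref{cor:double}).

In \S\ref{sec:general} we fix terminology and study the effect of
translating one hyperplane. Formula \eqref{eq:formula} is proved in
\S\ref{sec:cyclic}. In \S\ref{sec:blocking} we construct two arrangements
with the same poset, of which one avoids the real unit cube, while the other
blocks every mod $m$ chain shaped like that cube. In \S\ref{sec:noncomb} we
convert this difference into a difference between homology groups of
coverings.

\medskip

\noindent
{\bf Notation and Convention.}
\begin{itemize}
\item
$\Z_m=\Z/m\Z$. We write $\F_p$ for $\Z_p$ regarded as a field.
\item
$K$ is a subfield of $\C$, $\zeta_m=e^{2\pi\sqrt{-1}/m}$, and
$h(K,m)=[K(\zeta_m):K]$.
\item
$G$ is a finite abelian group, written multiplicatively inside its group
ring. We put $R[G]=R\otimes\Z[G]$, and $I\subset\Z[G]$ is the augmentation
ideal.
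\item
The \emph{length} of a finite abelian group is its composition length, and
that of a $\Q$-vector space is its dimension.
\item
Coverings are unbranched, and may be disconnected unless we say otherwise.
\end{itemize}

\section{Generalities on arrangements and coverings}
\label{sec:general}

\subsection{Weighted arrangements}

We refer to \cite{ot} for basic facts. Elements of $L(\A)$ are called
flats. The complement $M(\A)\subset\C^d$ has the homotopy type of a finite
complex of dimension at most $d$. Its integral cohomology is torsion-free,
and is the Orlik--Solomon algebra $A^\bullet(\A)$, generated by the classes
$e_H$ dual to the meridians. A \emph{$K$-arrangement} is an arrangement
whose hyperplanes have equations with coefficients in $K$.

A system of weights $w:\A\to G$ defines a homomorphism
$\pi_1(M(\A))\to G$ and a principal $G$-covering $M(\A)^w$, which is
connected when the weights generate $G$. We have
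\[
H_k(M(\A)^w,R)=H_k(M(\A),\scL_w),
\]
where $\scL_w$ is the local system with stalk $R[G]$ and monodromy $w$.
For $G=\Z_p$ we identify $w$ with $\sum w(H)e_H$ and put
\[
\beta_k(\A,w)=\dim H^k(A^\bullet(\A)\otimes\F_p,\ w\wedge-).
\]

\begin{definition}
Two weighted arrangements $(\A,w)$ and $(\A',w')$ in $\C^d$ are
\emph{equivalent} if there is a bijection $\A\to\A'$ preserving the weights
and the dimensions of all intersections (with $\dim\emptyset=-\infty$).
The pair $(G,R)$ is \emph{combinatorial over $K$} if
\[
H^k(M(\A)^w,R)\simeq H^k(M(\A')^{w'},R)
\]
for all $k$ and all equivalent $K$-arrangements whose weights generate $G$.
\end{definition}

The restriction to connected coverings is harmless.

\begin{lemma}
\label{lem:connected}
Let $R$ be $\Q$ or a finite abelian group, and let $(G,R)$ be combinatorial
over $K$. Then $H_k(M(\A)^w,R)$ and $H_k(M(\A')^{w'},R)$ have the same
length for all equivalent $K$-arrangements with weights in $G$.
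\end{lemma}

\begin{proof}
For such $R$, homology and cohomology have the same length. Let $B$ be the
complement in $\C$ of finitely many rational points, with weights that
generate $G$. Let $B^+$ be obtained by removing one more rational point, of
trivial weight. As $B^+\simeq B\vee S^1$, the equivariant chain complex of
$B^+$ is the direct sum of that of $B$ and a copy of $\Z[G]$ in degree one.
Hence, for $M=M(\A)$ and the product weights,
\[
H_{k+1}((M\times B^+)^w,R)\simeq H_{k+1}((M\times B)^w,R)\oplus H_k(M^w,R).
\]
The coverings of $M\times B^+$ and $M\times B$ are connected.
\end{proof}

\subsection{Translating a hyperplane}

The first lemma is a form of Hattori's theorem \cite{hat}.

\begin{lemma}
\label{lem:torus}
Let $Y=\{z\in(\C^\times)^d\mid z_1+\dots+z_d=-1\}$. The inclusion
$Y\hookrightarrow(\C^\times)^d\sm\R_{>0}^d$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
By scaling, $Y^+=\{z\in(\C^\times)^d\mid\operatorname{Re}\sum z_j<0\}$ is
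the product of $Y$ and a half-plane. It is open in
$(S^1)^d\times\R_{>0}^d$ and has convex fibers over $(S^1)^d$. So its
projection onto its image is a homotopy equivalence. This image is the
complement of the closed cube $\{\operatorname{Re}z_j\geq0\text{ for all }j\}$,
and its inclusion in $(S^1)^d\sm\{(1,\dots,1)\}$ is a homotopy equivalence.
\end{proof}

Let $\B$ be an arrangement in $\C^d$ with complement $M$. Let $f$ be a
non-zero linear form satisfying the following condition.
\begin{itemize}
\item[$(*)$] Every flat of $\B$ contained in $\{f=0\}$ is a point lying on
exactly $d$ hyperplanes.
\end{itemize}
At such a point $P$, we can normalize the equations $z_1,\dots,z_d$ of these
hyperplanes so that $-f=\sum z_j$. For small $\eps>0$ put
\[
M_0=M\sm\{f=0\},\qquad M_\eps=M\sm\{f=-\eps\},
\]
\[
\sigma_P=\Bigl\{z\in\R_{>0}^d\Bigm|\sum z_j<\eps\Bigr\}.
\]
The open simplex $\sigma_P$ is a closed submanifold of $M_\eps$.

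\begin{lemma}
\label{lem:translate}
For small $\eps>0$ and any local system $\scL$ on $M$ with stalk $\Lambda$,
there is an exact sequence
\[
0\longrightarrow H_d(M_0,\scL)\longrightarrow H_d(M_\eps,\scL)
\stackrel{\iota}{\longrightarrow}\bigoplus_P\Lambda,
\]
where $\iota(c)=(c\cdot\sigma_P)_P$ is given by intersection numbers.
\end{lemma}

\begin{proof}
Take $f$ as the first coordinate and embed $\C^d$ in
$\C\times\mathbb{CP}^{d-1}$. Consider the closures of the hyperplanes and
the divisor at infinity, over a small disc $\Delta$ centered at $0$. By
$(*)$, each of their non-empty intersections is either a point $P$ or a
bundle of projective subspaces over $\Delta$. These smooth submanifolds
define a Whitney stratification. Choose small disjoint open balls $B_P$
centered at the points $P$, and then shrink $\Delta$. Thom's first isotopy
lemma \cite[Part I, \S1.5]{gm} shows that $f:M\to\C$ is locally trivial over
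$\Delta\sm\{0\}$, and that its restriction to $M\sm\bigcup B_P$ is trivial
over $\Delta$.

Put $Z=M\cap f^{-1}((-\eps,0])$. The first assertion shows that
$M_\eps\sm Z\hookrightarrow M_0$ is a homotopy equivalence. By duality,
\[
H_k(M_\eps,M_\eps\sm Z;\scL)\simeq H_c^{2d-k}(Z,\scL).
\]
It is therefore enough to prove that $H_c^*(Z\sm\bigcup\sigma_P,\scL)=0$.
Indeed, the relative homology is then
$\bigoplus_PH_c^{2d-k}(\sigma_P,\scL)$, which is $\bigoplus_P\Lambda$ for
$k=d$ and is zero otherwise.

A product with a half-open interval has no compactly supported cohomology.
By the second assertion this applies to $Z\sm\bigcup B_P$. Hence the group
in question is the direct sum of the local groups
$H_c^*((Z\cap B_P)\sm\sigma_P,\scL)$, and we may assume that
$M=(\C^\times)^d$ and $-f=\sum z_j$. In this case $Z\sm\sigma_P$ is open in
\[
Z^+=\Bigl\{z\in(\C^\times)^d\sm\R_{>0}^d\Bigm|\sum z_j\in[0,\infty)\Bigr\},
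\]
and its complement is a product with $[\eps,\infty)$. The complement of
$Z^+$ in $(\C^\times)^d\sm\R_{>0}^d$ is $Y\times(\C\sm[0,\infty))$. Lemma
\ref{lem:torus} and duality now give $H_c^*(Z^+,\scL)=0$.
\end{proof}

\section{Coverings of prime degree and the Aomoto complex}
\label{sec:cyclic}

\subsection{The Galois action}

Let $\A$ be a $K$-arrangement with complement $M$, let $w:\A\to\Z_p$, and
put $h=h(K,p)$. Let $\mathcal{F}$ be the direct image of the constant sheaf
$\F_p$ under $M^w\to M$. Write $t$ for the generating deck transformation
and $s=t-1$. The filtration of $\mathcal{F}$ by the subsheaves
$s^j\mathcal{F}$ gives a spectral sequence converging to $H^*(M^w,\F_p)$.
Indexed by the filtration degree $j$ and the total degree $k$, it has
\[
E_1^{j,k}=H^k(M,\F_p)\quad(0\leq j\leq p-1),\qquad
d_r:E_r^{j,k}\to E_r^{j+r,k+1}.
\]
Consecutive graded pieces have extension class $\pm w$, so
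$d_1=\pm w\wedge-$ (see \cite{ps, lmw}). The next lemma is the weight
argument of \cite{ch}, applied directly to this spectral sequence.

\begin{lemma}
\label{lem:galois}
We have $d_r=0$ unless $r\equiv1\pmod h$.
\end{lemma}

\begin{proof}
Let $\alpha_H$ be equations of the hyperplanes over $K$, and lift the
weights to integers. The covering is the $\mu_p$-torsor
$z^p=\prod\alpha_H^{w(H)}$, which is defined over $K$. Thus $\mathcal{F}$
comes from an \'etale sheaf on $M_K$, locally free of rank one over the
sheaf of group rings $\F_p[\mu_p]$. Our filtration is given by the powers of
the augmentation ideal. So it is defined over $K$, and its $j$-th graded
piece is $\mu_p^{\otimes j}$. \'Etale cohomology over $\overline K$ with
finite locally constant coefficients agrees with singular cohomology
\cite{mil}. Hence $\Gal(\overline K/K)$ acts on the spectral sequence, with
$E_1^{j,k}=H^k(M_{\overline K},\mu_p^{\otimes j})$.

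The group $H^k(M_{\overline K},\mu_p^{\otimes k})$ is spanned by products of
Kummer classes of the $\alpha_H$, so the Galois group acts trivially on it.
It therefore acts on $E_r^{j,k}$ by the scalar $\chi^{j-k}$, where $\chi$ is
the mod $p$ cyclotomic character. If $d_r\neq0$, then $\chi^{r-1}=1$.
The order of $\chi$ is $h$.
\end{proof}

\subsection{Mod $p$ Betti numbers}

Put $b_k=b_k(M)$ and $\beta_k=\beta_k(\A,w)$.

\begin{theorem}
\label{thm:formula}
Every Jordan block of $t$ on $H^k(M^w,\F_p)$ has size congruent to $1$
modulo $h$. If $h=p-1$, then
\[
H^k(M^w,\F_p)\simeq\F_p^{\,b_k-\beta_k}\oplus\F_p[\Z_p]^{\beta_k}
\]
as a module over the deck group. In particular \eqref{eq:formula} holds in
this case.
\end{theorem}

\begin{proof}
An integral lift of $w$ gives a finite free cellular cochain complex $C$
over $\mathcal{O}=\F_p[[s]]$ such that $C/s^pC$, with its $s$-adic
filtration, computes the spectral sequence above. Since $\mathcal{O}$ is a
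discrete valuation ring, $C$ is a direct sum of shifts of $\mathcal{O}$ and
of complexes $\mathcal{O}\xrightarrow{s^r}\mathcal{O}$. We discard those
with $r=0$. Then $C^k$ has rank $b_k$.

A summand with $1\leq r<p$ gives a non-zero $d_r$, and a block of size $r$
in each of its two degrees. Every other summand gives a block of size $p$ in
each degree that it occupies. Since $h$ divides $p-1$, the first assertion
follows from Lemma \ref{lem:galois}.

There are $b_k$ blocks in degree $k$. The number of blocks of size one is
the sum of the ranks of $w\wedge-$ into and out of degree $k$, which is
$b_k-\beta_k$. If $h=p-1$, the remaining blocks have size $p$.
\end{proof}

\begin{remark}
For any fixed complex arrangement, \eqref{eq:formula} holds for all $w$ as
soon as $p$ is outside a finite set. Indeed, we can take $K$ finitely
generated. Its algebraic elements form a number field, and $h(K,p)=p-1$
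whenever $p$ is unramified in that field.
\end{remark}

\section{Arrangements that block a cube}
\label{sec:blocking}

\subsection{Fillings}

Let $a_1,\dots,a_n$ be the coordinates of $\C^n$, and let
$\square=[0,1]^n$, with cellular chain complex $C_*(\square)$.

\begin{definition}
Let $U\subset\C^n$ be an open set containing the vertices of $\square$, and
let $\scL$ be a local system on $U$. A \emph{filling} in $(U,\scL)$ is a
chain map
\[
\theta:C_*(\square)\longrightarrow C_*(U,\scL)
\]
to the singular chain complex such that, for each face $Q$, the chain
$\theta(Q)$ is supported in the complex affine span of $Q$. Its
\emph{value} is the coefficient of the $0$-chain $\theta(0)$, an element of
the stalk of $\scL$ at the origin.
\end{definition}

If $\square\subset U$, every element of the stalk is the value of a filling.

Let $\scG$ be the arrangement of the $3n$ hyperplanes $a_i=0$,
$a_i=\frac12$, $a_i=1$. We call two arrangements $\T,\T'$ in $\C^n$
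\emph{twins} if there is a bijection $\T\to\T'$ which, extended by the
identity of $\scG$, preserves the dimensions of all intersections of
hyperplanes of $\T\cup\scG$.

\begin{theorem}
\label{thm:blocking}
Let $m\geq2$, $h=h(K,m)$ and $n=h+1$. There are twin $K$-arrangements
$\T,\T'$ in $\C^n$ such that
\begin{enumerate}
\item $\square\subset M(\T')$;
\item every filling in $(M(\T),\Z_m)$ has value $0$.
\end{enumerate}
\end{theorem}

The vertices of $\square$ are flats of $\scG$, so (1) implies that they lie
in $M(\T)$. For $h=1$, the obstruction in (2) is the holonomy of a character
along a cycle of lines, in the spirit of the invariant of Artal, Florens and
Guerville-Ball\'e \cite{afg}. For general $h$ we use the Euler class of a
flat bundle on a lens space. The two arrangements are built from this bundle
and from the trivial one. The poset sees only small pieces of the base, over
which the two bundles are isomorphic.

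\subsection{Construction}

Let $\Gamma=\mu_m$. Put $V_K=K(\zeta_m)$, identified with $K^h$ by a choice
of basis, and $V=V_K\otimes_K\C$. The group $\Gamma$ acts $K$-linearly on
$V_K$ by multiplication. The eigenvalues of a generator are primitive
$m$-th roots of unity, so $\Gamma$ acts freely on $V\sm\{0\}$.

Let $\Gamma$ act on the sphere $S^{2h+1}\subset\C^{h+1}$ by scalars.
Triangulate the quotient so finely that
\begin{equation}
\label{eq:fine}
\text{the covering is trivial over the union of any $n+1$ closed simplices.}
\end{equation}
This is possible because each component of such a union has diameter at most
$n+1$ times the mesh. Let $E$ be the lifted triangulation of $S^{2h+1}$.

To each vertex $v$ of $E$ attach a vector $\xi_v\in V_K$ and a covector
$\ell_v\in V_K^*$, subject to
\[
\xi_{\gamma v}=\gamma\xi_v,\qquad \ell_{\gamma v}=\ell_v\circ\gamma^{-1}
\qquad(\gamma\in\Gamma).
\]
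A \emph{frame} is a sequence $\tau=(v;v_0,\dots,v_n)$ of vertices, with
repetitions allowed, all belonging to one simplex of $E$. It defines a
linear form on $\C^{n+1}$,
\[
\lambda_\tau(x_0,\dots,x_n)=\ell_v\Bigl(\sum_{j=0}^nx_j\xi_{v_j}\Bigr),
\]
which depends only on the $\Gamma$-orbit of $\tau$. For a non-empty subset
$S\subset\{1,\dots,n\}$ define
\[
\varphi_S:\C^n\to\C^{n+1},\qquad
\varphi_S(a)=\Bigl(\sum_{i\in S}(1-a_i),\,a_1,\dots,a_n\Bigr).
\]
We obtain affine forms $\alpha_{\tau,S}=\lambda_\tau\circ\varphi_S$, indexed
by the orbits of frames and the sets $S$. Define $\alpha'_{\tau,S}$ by the
same formulas from data $\xi'_v,\ell'_v$ that are constant on
$\Gamma$-orbits. In both cases the parameters form a vector space, with one
copy of $V_K\oplus V_K^*$ for each orbit of vertices.

\begin{lemma}
\label{lem:matroid}
Adjoin the forms $1$, $a_i$, $2a_i-1$, $a_i-1$ to each of the families
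$(\alpha_{\tau,S})$ and $(\alpha'_{\tau,S})$. For parameters in non-empty
Zariski open sets, the two families have the same linearly independent
subfamilies.
\end{lemma}

\begin{proof}
The space of affine forms has dimension $n+1$, so it suffices to consider a
subfamily of at most $n+1$ forms. By \eqref{eq:fine}, we can represent the
orbits involved by frames lying in the image of a single section of the
covering. Distinct vertices of these frames then belong to distinct orbits.
The vectors and covectors attached to them are therefore independent
parameters in both constructions, and the forms are given by the same
polynomials in these parameters. Hence the two subfamilies have the same
generic rank. There are only finitely many subfamilies.
\end{proof}

Choose parameters over $K$ in these open sets. By Zariski density we can
take all coordinates of $\xi'_v$ and $\ell'_v$ to be positive rational
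numbers. For $a\in\square$, the vector $\varphi_S(a)$ is non-zero and has
non-negative coordinates. So every $\alpha'_{\tau,S}$ is positive on
$\square$. By Lemma \ref{lem:matroid} no $\alpha_{\tau,S}$ is zero, and the
same forms are constant, or proportional to one another, in the two families.

Let $\T$ and $\T'$ consist of the zero sets of the non-constant forms
$\alpha_{\tau,S}$ and $\alpha'_{\tau,S}$, respectively. They are twins by
Lemma \ref{lem:matroid}, and Theorem \ref{thm:blocking} (1) holds.

\subsection{Proof of the blocking property}

Let $\theta$ be a filling in $(M(\T),\Z_m)$ with value $e$. We show that
$e=0$ in three steps. All singular chains have coefficients in $\Z_m$.

\smallskip
\noindent
\emph{Step 1: from the cube to a simplex.}
Let $\Omega\subset\C^{n+1}$ be the set where no $\lambda_\tau$ vanishes. For
$J\subset\{0,\dots,n\}$, put
$\Omega_J=\{x\in\Omega\mid x_j=0\text{ for }j\notin J\}$. We construct a
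chain map $\eta$ from the simplicial chain complex of the simplex
$\{0,\dots,n\}$ to $C_*(\Omega)$ such that $\eta[J]$ is supported in
$\Omega_J$, and each vertex goes to a $0$-chain of augmentation $e$.

Each $\varphi_S$ maps $M(\T)$ into $\Omega$. Consider the chain map
\[
\Theta=\sum_{S\neq\emptyset}(-1)^{\#S-1}\,\varphi_{S*}\circ\theta .
\]
For $J=\{j_1<\dots<j_r\}\subset\{1,\dots,n\}$, let $Q_J$ be the face of
$\square$ on which $a_i=0$ for all $i\notin J$, and let
$Q_J^j=Q_J\cap\{a_j=1\}$. Put
\[
\eta[0,J]=\Theta(Q_J),\qquad
\eta[J]=\sum_{k=1}^r(-1)^{k-1}\Theta(Q_J^{j_k})\quad(J\neq\emptyset).
\]
The formulas
\[
\partial Q_J=\sum_k(-1)^k\bigl(Q_{J\sm j_k}-Q_J^{j_k}\bigr),\qquad
\partial[0,J]=[J]+\sum_k(-1)^k[0,J\sm j_k]
\]
show that $\partial\eta=\eta\partial$ on the simplices $[0,J]$. These
simplices and their boundaries generate the complex, so $\eta$ is a chain
map.

The chain $\eta[0,J]$ is clearly supported in $\Omega_{\{0\}\cup J}$. On the
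hyperplane $a_j=1$, the maps $\varphi_S$ and $\varphi_{S\cup\{j\}}$ coincide
for every non-empty $S$ not containing $j$. So all terms of $\Theta(Q_J^j)$
cancel except the one with $S=\{j\}$, and that term is supported in
$x_0=0$. Thus $\eta[J]$ is supported in $\Omega_J$. Finally, $\eta[0]$ has
augmentation $e\sum_{S\neq\emptyset}(-1)^{\#S-1}=e$. The other vertices are
homologous to $[0]$.

\smallskip
\noindent
\emph{Step 2: an equivariant chain map.}
For a simplex $\rho$ of $E$, let $V_\rho\subset V$ be the complement of the
hyperplanes $\ker\ell_v$, where $v$ runs over the vertices such that
$\rho\cup\{v\}$ is a simplex of $E$. Then
\[
0\notin V_\rho,\qquad \gamma V_\rho=V_{\gamma\rho},\qquad
V_{\rho'}\subset V_\rho\ \text{ if }\rho'\subset\rho .
\]
Moreover $H_k(V_\rho,\Z_m)=0$ for $k\geq n$, because $V_\rho$ is an
arrangement complement of dimension $h=n-1$. We construct a
$\Gamma$-equivariant chain map
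\[
\psi:C_*(E,\Z_m)\longrightarrow C_*(V\sm\{0\})
\]
which multiplies the augmentation by $e$, and such that $\psi(\rho)$ is
supported in $V_\rho$.

Let $\widehat E$ be the simplicial complex whose simplices are the sets
$\{(v_j,j)\mid j\in J\}$, where $\emptyset\neq J\subset\{0,\dots,n\}$ and
$\rho=\{v_j\mid j\in J\}$ is a simplex of $E$. For such a simplex, the
linear map $x\mapsto\sum_{j\in J}x_j\xi_{v_j}$ sends $\Omega_J$ into
$V_\rho$. Indeed, if $\rho\cup\{v\}$ is a simplex, we can complete
$(v;(v_j)_{j\in J})$ to a frame by putting $v_j=v$ for $j\notin J$. Pushing
$\eta[J]$ forward by these maps defines an equivariant chain map
$C_*(\widehat E)\to C_*(V\sm\{0\})$.

The subcomplex $\widehat E_\rho$ lying over a closed simplex $\rho$ of $E$
is a join of $n+1$ non-empty discrete sets, so it is $(n-1)$-connected. Since
$\Gamma$ permutes the simplices of $E$ freely, induction on the dimension
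gives an equivariant, augmentation-preserving chain map from the
$n$-skeleton of $E$ to $C_*(\widehat E)$ that sends $\rho$ into
$C_*(\widehat E_\rho)$. The composite of the two maps defines $\psi$ in
degrees at most $n$.

Let $\dim\rho>n$, and suppose that $\psi$ is defined in lower degrees. Then
$\psi(\partial\rho)$ is a cycle of dimension at least $n$ in $V_\rho$, so it
bounds there. Choosing a bounding chain for one simplex in each orbit, we
extend $\psi$ to all of $E$.

\smallskip
\noindent
\emph{Step 3: the Borsuk--Ulam argument} (compare \cite{dold}).
Let $D_*$ be a free resolution of $\Z_m$ over $\Z_m[\Gamma]$. Since $E$ is
$2h$-connected, there is an equivariant, augmentation-preserving chain map
$D_{\leq2h}\to C_*(E,\Z_m)$. The space $V\sm\{0\}$ retracts equivariantly
onto a free $\Gamma$-complex of dimension $2h-1$. So there is an
equivariant, augmentation-preserving chain map $C_*(V\sm\{0\})\to D_*$ which
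vanishes in degrees at least $2h$.

Composing these maps with $\psi$ and extending by zero, we obtain an
endomorphism of $D_*$ that lifts multiplication by $e$ and vanishes in
degree $2h$. It is equivariantly homotopic to $e\cdot\mathrm{id}$. Hence $e$
annihilates $H_{2h}(\Gamma,\Z_m)\simeq\Z_m$, and $e=0$. This proves Theorem
\ref{thm:blocking}.\qed

\section{Coverings with non-combinatorial homology}
\label{sec:noncomb}

\subsection{Four lines}

Let $X\subset\C^2$, with coordinates $(a,y)$, be the complement of the lines
$y=0$, $y=1$, $y=a$ and $y=1-a$. The $a$-coordinates of their intersection
points are $0$, $\frac12$ and $1$. The function
\[
u=\frac{(y-a)(y+a-1)}{y(y-1)}=1+\frac{a(1-a)}{y(y-1)}
\]
is a submersion $X\to\C^\times$, since its only critical point
$(\frac12,\frac12)$ is not in $X$. Its fiber over $1$ is $F_0\sqcup F_1$,
where $F_j=X\cap\{a=j\}$.

Let $\scK$ be the pull-back by $u$ of the rank one $\Z[t^{\pm1}]$-local
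system on $\C^\times$ with monodromy $t$. We fix a trivialization of $\scK$
over $u^{-1}(\C\sm(-\infty,0])$. The set $W=u^{-1}([1,\infty))$ is a
$3$-manifold with boundary, closed in $X$. We regard $W$, $F_0$ and $F_1$ as
locally finite chains with coefficients in the dual system $\scK^\vee$,
oriented so that
\begin{equation}
\label{eq:W}
\partial W=F_1-F_0 .
\end{equation}
We also use $X_-=X\cap\{a\in(-\infty,0]\}$ and the two real chambers
\[
\sigma_0=\{a<y<0\},\qquad \sigma_1=\{1<y<1-a\}
\]
contained in it. On each chamber we fix an orientation and a trivialization
of $\scK$.

\begin{lemma}
\label{lem:four}
\begin{enumerate}
\item
There are units $\nu_0,\nu_1\in\Z[t^{\pm1}]$ such that
\[
[F_0]=(t-1)\bigl(\nu_0[\sigma_0]+\nu_1[\sigma_1]\bigr)
\]
in the locally finite homology of $X_-$ with coefficients in $\scK^\vee$.
\item
For every neighborhood $N$ of $[0,1]$ in $\C$, there are compact $2$-cycles
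$c_0,c_1$ in $X\cap\{a\in N\}$, with coefficients in $\scK$, such that
$c_i\cdot\sigma_j=\delta_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For real $a<0$, the function $u$ is real and negative exactly when
$0<y(y-1)<a(a-1)$, that is, on $\sigma_0\cup\sigma_1$. Cut the $3$-manifold
$X_-$ along these chambers, and equip it with the chosen trivialization.
Across each cut, $u$ crosses the negative axis transversally, so the
trivialization jumps by $t^{\pm1}$. The boundary of the resulting chain
gives the relation.

(2) The functions $z_1=-2y$, $z_2=y-a$, $z_3=y+a-1$ identify the complement
of three of the lines with the space $Y$ of Lemma \ref{lem:torus}, for
$d=3$. Near the closed real triangle bounded by these lines, $\scK$ agrees
with the local system on $(\C^\times)^3$ with monodromies $t^{-1},t,t$.

By Lemma \ref{lem:torus}, taking arguments gives a homotopy equivalence from
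$Y$ to $(S^1)^3\sm\{(1,1,1)\}$. The latter retracts onto the $2$-skeleton of
the product cell structure with vertex $(-1,-1,-1)$. In the boundary of the
$3$-cell, each $2$-cell has coefficient $t-1$ times a unit. Dividing by
$t-1$ gives a $2$-cycle whose coefficients are units. The chamber $\sigma_0$
is the inverse image of $\{1\}\times\{1\}\times S^1$, which meets the
$2$-skeleton transversally in one point. So $Y$ carries a cycle $c_0$ with
$c_0\cdot\sigma_0=1$.

A point $x+\sqrt{-1}x'$, with $x,x'\in\R^2$, lies in $Y$ exactly when $x'$
is not tangent to any of the three lines that contains $x$. We may therefore
shrink $x'$, and move $x$ by an isotopy preserving the three lines. In this
way $c_0$ can be moved into any neighborhood of the closed triangle. A small
neighborhood lies over $N$ and avoids both $\{y=1\}$ and $\sigma_1$. Finally,
the involution $y\mapsto1-y$ preserves $u$ and exchanges the two chambers,
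which gives $c_1$.
\end{proof}

\subsection{From homology of coverings to fillings}

\begin{proposition}
\label{prop:key}
Let $R$ be $\Q$ or a finite abelian group, and suppose that $(G,R)$ is
combinatorial over $K$. Let $\T,\T'$ be twin $K$-arrangements in $\C^n$ with
$\square\subset M(\T')$, and let $w_0:\T\to G$. Then every element of
$I^nR[G]$ is the value of a filling in $(M(\T),\scL_{w_0})$.
\end{proposition}

\begin{proof}
Values of fillings form a group. So it suffices to realize
$(g_1-1)\cdots(g_n-1)r$ for given $g_i\in G$ and $r\in R[G]$.

\smallskip
\noindent
\emph{Step 1: two pairs of equivalent arrangements.}
Use coordinates $(a_i,y_i)_{1\leq i\leq n}$ on $\C^{2n}$, and let $\pi$ be
the projection to $a\in\C^n$. Let $\B$ consist of the hyperplanes
$\pi^{-1}(H)$ for $H\in\T$, with weights $w_0(H)$, and of the hyperplanes
\[
y_i=0,\quad y_i=1\quad(\text{weight }g_i^{-1}),\qquad
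y_i=a_i,\quad y_i=1-a_i\quad(\text{weight }g_i).
\]
Its complement is $M=X^n\cap\pi^{-1}(M(\T))$. The local system $\scL$ of
these weights is the tensor product of $\pi^*\scL_{w_0}$ with the $n$ copies
of $\scK$, where $t$ acts as $g_i$ in the $i$-th copy. Define $\B'$, $M'$
and $\scL'$ in the same way from $\T'$, with the corresponding weights.

Choose a linear form $f(a)$ with positive rational coefficients, generic in
the following sense. It is non-constant on every positive-dimensional flat
of $\T\cup\scG$ and of $\T'\cup\scG$, and it is non-zero at all their
zero-dimensional flats except the origin. Let $\eps>0$ be a sufficiently
small rational number. Then $\T$ and $\T'$ remain twins after adding
$\{f=0\}$, or $\{f=-\eps\}$, to both.

Every flat of the product of the $n$ four-line arrangements projects onto a
flat of $\scG$. It follows that $\B$ and $\B'$ are equivalent, and remain so
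after adding either of the two hyperplanes with trivial weight. It also
follows that a flat of $\B$ or $\B'$ contained in $\{f=0\}$ projects to the
origin. These flats are thus the $2^n$ points
\[
a=0,\qquad y=P\in\{0,1\}^n .
\]
So condition $(*)$ holds, and
$\sigma_P=(\sigma_{P_1}\times\dots\times\sigma_{P_n})\cap\{f>-\eps\}$.
Lemma \ref{lem:translate} provides maps
\[
\iota:H_{2n}(M_\eps,\scL)\to\bigoplus_PR[G],\qquad
\iota':H_{2n}(M'_\eps,\scL')\to\bigoplus_PR[G],
\]
with kernels $H_{2n}(M_0,\scL)$ and $H_{2n}(M'_0,\scL')$. By Lemma
\ref{lem:connected}, the images of $\iota$ and $\iota'$ have the same
length.

\smallskip
\noindent
\emph{Step 2: $\iota$ is surjective.}
Choose a convex neighborhood $N$ of $[0,1]$ such that $N^n$ avoids the
hyperplanes of $\T'$ and $\{f=-\eps\}$. The local system given by the
weights of $\T'$ is trivial on $N^n$. Hence the products
$c_{P_1}\times\dots\times c_{P_n}$ of the cycles of Lemma \ref{lem:four} (2),
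multiplied by elements of $R[G]$, are cycles in $(M'_\eps,\scL')$. They show
that $\iota'$ is surjective. By Step 1, so is $\iota$.

\smallskip
\noindent
\emph{Step 3: intersection with the fiber over the origin.}
For small $\eps$, the real simplex $\{a_i\leq0,\ f\geq-\eps\}$ lies in
$M(\T)$, and $\scL_{w_0}$ is trivial on it. The set
$X_-^n\cap\{f>-\eps\}$ is open in $X_-^n$ and closed in $M_\eps$. Take the
product of $n$ copies of Lemma \ref{lem:four} (1) and restrict it to this
set. For every $c\in H_{2n}(M_\eps,\scL)$ we obtain
\[
c\cdot F_0^n=(g_1-1)\cdots(g_n-1)\sum_P\nu_P\,(c\cdot\sigma_P),
\]
where the $\nu_P$ are units of $\Z[G]$. By Step 2 we can choose $c$ with
$c\cdot F_0^n=(g_1-1)\cdots(g_n-1)r$.

\smallskip
\noindent
\emph{Step 4: the filling.}
For a face $Q=Q_1\times\dots\times Q_n$ of $\square$, replace each factor
$\{0\}$, $\{1\}$, $[0,1]$ by $F_0$, $F_1$, $W$ respectively, and restrict
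the product to $M_\eps$. Using compatible triangulations, we get a locally
finite chain $W_Q$ of dimension $2n+\dim Q$, with coefficients in the product
of the systems $\scK^\vee$. By \eqref{eq:W}, the assignment $Q\mapsto W_Q$
commutes with the boundary. The projection $\pi$ maps the support of $W_Q$
into the complex affine span of $Q$.

Let $\widehat c$ be a compactly supported $2n$-cocycle on $M_\eps$ that is
Poincar\'e dual to $c$. Put
\[
\theta(Q)=\pi_*(W_Q\frown\widehat c\,)\in C_{\dim Q}(M(\T),\scL_{w_0}).
\]
The cap product with a cocycle of even degree commutes with the boundary,
and does not enlarge supports. So $\theta$ is a filling. Its value is
$c\cdot F_0^n$.
\end{proof}

\begin{theorem}
\label{thm:negative}
\begin{enumerate}
\item
Let $R$ be a finite abelian group with $mR=0$, where $m\geq2$. If
$I^{h(K,m)+1}R[G]\neq0$, then $(G,R)$ is not combinatorial over $K$.
\item
If $\zeta_p\in K$ for some prime $p$ dividing $\#G$, then $(G,\Q)$ is not
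combinatorial over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $(G,R)$ is combinatorial. Apply Proposition \ref{prop:key}
to the twins of Theorem \ref{thm:blocking}, with trivial $w_0$. We get a
filling with constant coefficients $R[G]$ and non-zero value. Some
homomorphism $R[G]\to\Z_m$ is non-zero on this value. Applying it to the
coefficients contradicts Theorem \ref{thm:blocking} (2).

(2) Take the twins of Theorem \ref{thm:blocking} for $m=p$, so that $n=2$.
Put $U=M(\T)$. Let $U_1,\dots,U_4$ be the intersections of $U$ with the
complex lines spanned by the sides of the square. Join consecutive vertices
by paths in the $U_j$, to form a loop $\delta$ based at the origin.

The class of $\delta$ in $H_1(U,\F_p)$ is not in the sum of the images of
the groups $H_1(U_j,\F_p)$. Otherwise we could correct the four paths by
cycles in the $U_j$ so that their sum bounds, and this would give a filling
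of value $1$. Let $g\in G$ have order $p$. It follows that there is a
homomorphism $w_0:\pi_1(U)\to\langle g\rangle$ which is trivial on every
loop in each $U_j$ and sends $\delta$ to $g$.

The system $\scL_{w_0}$, with stalk $\Q[G]$, is trivial on each $U_j$. In any
filling, the coefficients at the two ends of a side are therefore related by
parallel transport in $U_j$. So the value of the filling is fixed by $g$. If
$(G,\Q)$ were combinatorial, Proposition \ref{prop:key} would give a filling
of value $(g-1)^2$. This is impossible, since $(g-1)^3\neq0$ in $\Q[G]$.
\end{proof}

\subsection{The classification}
\label{sec:classification}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Theorem \ref{thm:formula} shows that (b) implies \eqref{eq:formula}, and
hence (a). Conversely, assume (a), and put $h=h(K,p)\leq p-1$. By Theorem
\ref{thm:negative} (1), $I^{h+1}\F_p[G]=0$. In particular
$g^p-1=(g-1)^p=0$ for all $g\in G$, so $G$ is an elementary abelian
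$p$-group. If $G$ had two independent elements $g,g'$, then
$(g-1)^{p-1}(g'-1)$ would be a non-zero element of $I^p\F_p[G]$. Hence
$G\simeq\Z_p$. For this group $I^{p-1}\F_p[G]\neq0$, which forces $h=p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
If $G\simeq\Z_2$ and $2R=0$, then $R$ is a sum of copies of $\F_2$ and
\eqref{eq:yos} applies. Conversely, let $(G,R)$ be combinatorial over $\C$.
If $R$ were infinite, taking ranks would show that $(G,\Q)$ is
combinatorial, contrary to Theorem \ref{thm:negative} (2). So $R$ is finite,
and $I^2R[G]=0$ by Theorem \ref{thm:negative} (1).

If $g$ has order at least $3$, the identity of $G$ has coefficient $1$ in
$(g-1)^2$. The same is true in $(g-1)(g'-1)$ if $g$ and $g'$ are distinct
involutions. Neither element annihilates $R[G]$, so $G=\{1,g\}$. Finally,
$(g-1)^2=2(1-g)$ gives $2R=0$.
\end{proof}

We return to double coverings. The link between cup products and iterated
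double coverings used below was pointed out in \cite[\S5]{lmw}.

\begin{corollary}
\label{cor:double}
Even among arrangements defined over $\Q$, neither of the following
invariants of a connected double covering $M(\A)^w$ is determined by $L(\A)$
and $w$.
\begin{enumerate}
\item Its rational Betti numbers.
\item Its mod $2$ cohomology, as a graded module (and hence as an algebra)
over $A^\bullet(\A)\otimes\F_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) is Theorem \ref{thm:negative} (2) for $p=2$. For (2), let
$(w,w_1):\A\to\Z_2\times\Z_2$ define a connected covering. It is the double
covering of $M(\A)^w$ whose characteristic class is the pull-back of $w_1$.
By the transfer exact sequence \cite[\S3.2]{yos}, its mod $2$ Betti numbers
are determined by the kernels and cokernels of multiplication by $w_1$ on
$H^*(M(\A)^w,\F_2)$. By Theorem \ref{thm:main1}, these Betti numbers are not
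combinatorial over $\Q$.
\end{proof}

\begin{remark}
The counterexamples lie in dimension at most $2h(K,p)+3$ for Theorem
\ref{thm:main1}, and in dimension at most $5$ for Theorem \ref{thm:main2}
and Corollary \ref{cor:double}. Our arguments do not settle the following
questions.
\begin{itemize}
\item[(1)]
Which pairs $(G,R)$ are combinatorial for line arrangements?
\item[(2)]
Can $(G,\Q)$ be combinatorial over $K$, for non-trivial $G$, when $K$
contains no $\zeta_p$ with $p\mid\#G$? The first case is that of triple
coverings for real arrangements.
\item[(3)]
Is the mod $2$ cohomology of a double covering combinatorially determined
as an abstract ring, once the map from the Orlik--Solomon algebra is
forgotten?
\end{itemize}
\end{remark}

\end{document}
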